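# All Cartan subalgebras of dimension drop algebras and one-dimensional NCCW complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify up to conjugacy all Cartan subalgebras of all one-dimensional noncommutative CW (NCCW) complexes, with no non-degeneracy, coprimality or unitality assumption. The complete invariant is a finite groupoid with a 2-cohomology class and a family of free actions. For dimension drop algebras this gives a parametrisation by groups of central type and double cosets, an exact count, and its asymptotics. In a large dimension drop algebra that has a Cartan subalgebra other than a C\*-diagonal, and whose endpoint sizes and multiplicities are at least 2, almost no Cartan subalgebra is a C\*-diagonal.

## 1. Introduction

A *Cartan subalgebra* of a C\*-algebra $A$ is a maximal abelian subalgebra $B$ that contains an approximate unit of $A$, is the range of a faithful conditional expectation, and whose normalisers $\{n: nBn^*\cup n^*Bn\subset B\}$ span a dense subspace [R]. It is a *diagonal* if each of its characters extends uniquely to a state of $A$ [K]. Conjugacy means conjugacy by an automorphism of $A$. We write $[k]=\{1,\dots,k\}$.

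For $N=ab=a'b'$, consider the dimension drop algebra
$$I(a,b;a',b')=\{f\in C([0,1],M_N): f(0)\in M_a\otimes 1_b,\ f(1)\in M_{a'}\otimes 1_{b'}\}.$$
The algebras of Barlak and Raum are $I_{m,n,o}\cong I(mo,n;no,m)$ and $I_{m,n}=I_{m,n,1}$.

### 1.1. Previous results

- Barlak and Raum [BR] studied the diagonals of $I_{m,n,o}$, which they call non-degenerate Cartan subalgebras. They showed that each is conjugate to one of finitely many permutation models, and that all Cartan subalgebras are diagonals exactly when $m,n,o$ are pairwise coprime. Their main result, Theorem B, states that the diagonals are classified by congruence classes of matrices over $\mathbb N$ with prescribed row and column sums.
- Li [L] extended the permutation models to diagonals of all one-dimensional NCCW complexes. He stated a corresponding classification by graphs [L, Theorem 2.15].
- Cui [C] classified the diagonals of $I(a,b;a,b)$ by double cosets of $S_a\times S_b$ in $S_N$, up to inversion. This gives five classes of diagonals in $I_{2,2}$, where [BR] predicts two. As Cui explains, a permutation that preserves the diagonal of an endpoint fibre need not preserve the fibre itself.

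Thus the matrix of [BR], or equivalently the graph of [L], is not a complete invariant. Cui's theorem does not cover $I_{m,n,o}$ with $m\ne n$, and so omits the prime dimension drop algebras. None of these papers classifies Cartan subalgebras that are not diagonals, and I know of no earlier classification of them in these algebras.

### 1.2. The general classification

A *complex* (a one-dimensional NCCW complex) is specified by:

- a finite set $P$ of *edges*, with sizes $N_p$;
- a finite-dimensional algebra $F=\bigoplus_i M_{k_i}$, whose summands are the *vertices*;
- for each *end* $e=(p,j)\in P\times\{0,1\}$, a possibly non-unital \*-homomorphism $\beta_e:F\to M_{N_p}$.

It is the algebra
$$A=\Big\{(f,\bar f)\in\Big(\bigoplus_p C([0,1],M_{N_p})\Big)\oplus F:\ f_p(j)=\beta_{(p,j)}(\bar f)\text{ for all ends }(p,j)\Big\}.$$

Let $\mu_{e,i}$ be the multiplicity of $M_{k_i}$ in $\beta_e$. The *weight* of the vertex $i$ is the integer vector $w_i=(k_i;(\mu_{e,i})_e)$. The *shape* of $A$ consists of the sizes $N_p$ and the multiset of weights, up to relabelling and reversing edges.

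A vertex $i$ *meets* $e$ if $\mu_{e,i}>0$. It is *removable* if it meets exactly two ends, both on edges of size $k_i$. The complex is *reduced* if every vertex meets some end and none is removable. Section 2 reduces the classification to this case.

**Definition.** A *Cartan datum* consists of:

1. a finite groupoid $\Gamma$ and a class $[\omega]\in H^2(\Gamma,\mathbb T)$;
2. a finite family $(Y_p)_{p\in P}$ of non-empty finite sets;
3. for each end $e=(p,j)$, a subset $Y_e\subset Y_p$ and a free action of $\Gamma$ on $Y_e$, with anchor map $\rho_e:Y_e\to\Gamma^{(0)}$.

We require that the images of the maps $\rho_e$ together cover $\Gamma^{(0)}$.

Here an arrow $\gamma:x\to x'$ acts by a bijection $\rho_e^{-1}(x)\to\rho_e^{-1}(x')$, and freeness means that only units have fixed points. An *isomorphism* of data may relabel and reverse edges. It consists of a groupoid isomorphism preserving $[\omega]$ and bijections between the sets $Y_p$ that carry each $Y_e$ equivariantly onto its counterpart.

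The *shape of a datum* has sizes $N_p=|Y_p|$ and the following weights. Suppose a connected component of $\Gamma$ has $k$ units, isotropy group $H$, and $\ell_e$ orbits in $Y_e$. It contributes
$$\text{one weight }\ d\cdot(k;(\ell_e)_e)\ \text{ for each simple summand } M_d \text{ of } \mathbb C_\omega H,\tag{1}$$
where $\mathbb C_\omega H$ is the twisted group algebra.

**Theorem A.** *Let $A$ be a reduced complex.*

1. *The conjugacy classes of Cartan subalgebras of $A$ are in bijection with the isomorphism classes of Cartan data having the shape of $A$.*
2. *The diagonals correspond to the data whose isotropy groups are all trivial.*
3. *Every Cartan subalgebra of $A$ is a diagonal if and only if the weights $w_i$ are pairwise distinct and primitive (the entries of each have greatest common divisor 1).*

*Moreover, every complex, reduced or not, has only finitely many Cartan subalgebras up to conjugacy.*

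### 1.3. Dimension drop algebras

A *type of degree $d$* is an isomorphism class of pairs $T=(H,[\omega])$, where $H$ is a finite group and $\mathbb C_\omega H\cong M_d$. Such groups are called groups of central type; they are the index groups of nice error bases [KR]. The clock and shift matrices give a type with $H=\mathbb Z_d^2$, which underlies [BR, Example 4.3].

Let $\mathcal T(a,b)$ be the finite set of types whose degree divides $\gcd(a,b)$. For $T\in\mathcal T(a,b)$ of degree $d$, put
$$k=a/d,\qquad \ell=b/d,\qquad Y_T=[k]\times H\times[\ell].$$
Then $|Y_T|=N$, and we fix an identification of $Y_T$ with $[N]$. Let $K_T\le S_N$ consist of the permutations
$$(x,h,j)\longmapsto\big(\pi x,\ g_x\,\phi(h)\,g'_j,\ \tau j\big),\tag{2}$$
where $\pi\in S_k$, $\tau\in S_\ell$, $g_x,g'_j\in H$, and $\phi$ is an automorphism of $H$ fixing $[\omega]$. We will see that
$$|K_T|=k!\,\ell!\,|H|^{k+\ell-1}\,|\mathrm{Aut}(H,[\omega])|.\tag{3}$$
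For the trivial type, $K_T=S_a\times S_b$.

Below, $T$ ranges over $\mathcal T(a,b)$ and $T'$ over $\mathcal T(a',b')$, and $K_{T'}$ is formed using $(a',b')$. Put $\varepsilon=2$ if $a=a'$, and $\varepsilon=1$ otherwise. Let $\mathrm{Cart}$ and $\mathrm{Diag}$ be the numbers of conjugacy classes of Cartan subalgebras and of diagonals in $I(a,b;a',b')$.

**Theorem B.** *If $a\ne a'$, the conjugacy classes of Cartan subalgebras of $I(a,b;a',b')$ are parametrised by*
$$\bigsqcup_{T,T'}K_T\backslash S_N/K_{T'}.$$
*If $a=a'$, they are parametrised by the quotient of this set by $(T,T',\sigma)\mapsto(T',T,\sigma^{-1})$. The diagonals are the classes with both types trivial. Hence*
$$\mathrm{Cart}=\frac1\varepsilon\Big(\sum_{T,T'}D(K_T,K_{T'})+\delta_{a,a'}\sum_T R(K_T)\Big),\tag{4}$$
*where, with $\mathcal C$ ranging over the conjugacy classes of $S_N$,*
$$D(K,K')=\frac{N!}{|K||K'|}\sum_{\mathcal C}\frac{|K\cap\mathcal C|\,|K'\cap\mathcal C|}{|\mathcal C|},\qquad R(K)=\frac{|\{\sigma\in S_N:\sigma^2\in K\}|}{|K|}.$$

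For example, $I_{2,2}$ has exactly 7 classes of Cartan subalgebras, and $I_{2,3}$ has exactly 12. We also show that the spectrum determines a diagonal of $I_{m,n,o}$ only when $\min(m,n)=1$ (Corollary 5).

The next theorem settles the question of the asymptotic number of Cartan subalgebras, discussed in [BR, §6.2]. Put
$$\kappa=\prod_{i\ge1}(1-4^{-i})^{-1/2}=1.205\ldots$$

**Theorem C.** *The following hold as $N\to\infty$, uniformly in $a,b,a',b'\ge2$.*

1. *We have*
$$\mathrm{Diag}\sim\frac{N!}{\varepsilon\,a!\,b!\,a'!\,b'!}\cdot\begin{cases}\kappa&\text{if }\min(a,b)=\min(a',b')=2,\\ 1&\text{otherwise.}\end{cases}$$
2. *If $\gcd(a,b)=\gcd(a',b')=1$, then $\mathrm{Cart}=\mathrm{Diag}$. Otherwise*
$$\mathrm{Cart}\sim\frac{N!}{\varepsilon}\sum_{T,T'}\frac1{|K_T||K_{T'}|}\qquad\text{and}\qquad\frac{\mathrm{Diag}}{\mathrm{Cart}}\to0.$$

So for coprime $m,n\ge3$, the algebra $I_{m,n}$ has asymptotically $(mn)!/(m!\,n!)^2$ classes of Cartan subalgebras. For odd $n$, the algebra $I_{2,n}$ has asymptotically $\frac\kappa4\binom{2n}{n}$ classes, rather than the $(n+1)/2$ stated in [BR, §6.3].

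The following special cases were known:

- Theorem A(3) for $I_{m,n,o}$ [BR] and for $I(a,b;a,b)$ [C];
- finiteness of the number of classes of diagonals [BR, L];
- Theorem B for diagonals when $a=a'$ [C];
- the number of Cartan subalgebras of certain splitting interval algebras, in which all of them are diagonals [C].

The pair $(\Gamma,[\omega])$ is the part of the Kumjian–Renault twisted groupoid lying over the vertices, but we construct it directly. A related gluing point of view is used for the Toeplitz algebra in [KS]. The only result on Cartan subalgebras that we import is the following.

**Li–Renault theorem** ([LR, §2], in the form of [BR, Corollary 2.5]). *Every Cartan subalgebra of $C_0((0,1),M_N)$ consists of the functions that are diagonal in some continuous orthonormal frame over $(0,1)$.*

## 2. Reduction to reduced complexes

Complexes of the same shape are isomorphic. Indeed, homomorphisms with the same multiplicities are unitarily equivalent, and the two unitaries at the ends of an edge can be joined by a path.

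Put $J=\bigoplus_pC_0((0,1),M_{N_p})$, so that $A/J=F$. If every vertex meets an end, then $f$ determines $\bar f$. We then regard $A$ as an algebra of functions, and $J$ consists of those that vanish at all ends.

**Lemma 1.** *If $A$ is reduced, then $J$ is the closed span of all ideals of $A$ isomorphic to some $C_0((0,1),M_k)$. Hence isomorphisms of reduced complexes preserve $J$.*

*Proof.* Let $I$ be such an ideal, and suppose $I\not\subset J$. Then the open subset $\hat I\cong(0,1)$ of the spectrum of $A$ contains a vertex $i$.

A neighbourhood base of $i$ is given by the connected open sets consisting of $i$ and a short open interval at each end that $i$ meets. Choose such a set inside $\hat I$. It is an open interval, so removing $i$ leaves two components. Thus $i$ meets exactly two ends. All irreducible representations of $I$ have dimension $k$, so both ends lie on edges of size $k=k_i$. Hence $i$ is removable, a contradiction. ∎

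We now reduce an arbitrary complex, following [L, §2].

- A vertex that meets no end is a direct summand $M_k$.
- A removable vertex between two different edges disappears when these edges are concatenated.
- A removable vertex that meets both ends of one edge gives a direct summand $C(\mathbb T,M_k)$.

So every complex is the direct sum of a reduced complex and finitely many algebras $M_k$ and $C(\mathbb T,M_k)$.

A reduced complex has no summand $M_k$, since its spectrum has no isolated point. It has no summand $C(\mathbb T,M_k)$, since by Lemma 1 this would lie in $J$, whose spectrum contains no circle. Automorphisms therefore preserve the reduced part and permute the other summands.

Cartan subalgebras split along direct sums, by maximal commutativity. The algebra $M_k$ has one class, and the classes in $C(\mathbb T,M_k)$ correspond to the partitions of $k$ [LR, §2]. Thus it suffices to treat reduced complexes.

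## 3. From a datum to a Cartan pair

Let $\mathcal D$ be a Cartan datum, and choose a normalised cocycle $\omega$ in its class. Let $F=C^*(\Gamma,\omega)$. It has a basis of partial isometries $v_\gamma$, with $v_\eta v_\gamma=\omega(\eta,\gamma)v_{\eta\gamma}$ for composable arrows and $v_\eta v_\gamma=0$ otherwise.

For each end $e=(p,j)$, choose a set $O_e\subset Y_e$ of orbit representatives. By freeness, each point of $Y_e$ is uniquely of the form $\gamma y$ with $y\in O_e$. Define a representation $\lambda_e$ of $F$ on $\ell^2(Y_p)$ by
$$\lambda_e(v_\eta)\,\delta_{\gamma y}=\omega(\eta,\gamma)\,\delta_{\eta\gamma y}\qquad(y\in O_e,\ \eta,\gamma\text{ composable}),\tag{5}$$
with $\lambda_e(v_\eta)$ vanishing on all other basis vectors. On each orbit this is a regular representation.

Let $A(\mathcal D)$ be the complex with boundary maps $\lambda_e$. Given $\gamma$, choose $e$ and $y\in Y_e$ with $\gamma y$ defined. The $(\gamma y,y)$ entry of $\lambda_e(v_\eta)$ is non-zero exactly when $\eta=\gamma$. So $\bigoplus_e\lambda_e$ is injective, and $A(\mathcal D)$ is an algebra of functions. Let $B(\mathcal D)$ be its subalgebra of diagonal-valued functions.

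**Lemma 2.**

1. *$A(\mathcal D)$ has the shape of $\mathcal D$.*
2. *$B(\mathcal D)$ is a Cartan subalgebra of $A(\mathcal D)$. It is a diagonal if and only if $\Gamma$ has trivial isotropy.*
3. *Up to isomorphism, the pair $(A(\mathcal D),B(\mathcal D))$ depends only on the isomorphism class of $\mathcal D$.*

*Proof.* Write $A=A(\mathcal D)$ and $B=B(\mathcal D)$.

(1) A component of $\Gamma$ with $k$ units and isotropy group $H$ has algebra $M_k\otimes\mathbb C_\omega H$. Each of its orbits carries the module $\mathbb C^k\otimes\mathbb C_\omega H$. A summand $M_d$ of $\mathbb C_\omega H$ gives a vertex of size $kd$, which occurs $d$ times in this module. This is rule (1).

(2) An element commuting with $B\cap J$ is diagonal-valued, so $B$ is maximal abelian.

Let $\Delta$ denote taking the diagonal part. It fixes $\lambda_e(v_\gamma)$ when $\gamma$ is a unit, and by freeness it annihilates $\lambda_e(v_\gamma)$ otherwise. So $\Delta$, applied pointwise, preserves the boundary conditions. It is a faithful conditional expectation of $A$ onto $B$. This also shows that the image of $B$ in $F$ is spanned by the $v_x$ with $x\in\Gamma^{(0)}$.

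Let $\chi:[0,1]\to[0,1]$ be continuous and supported in $[0,\frac12)$, with $\chi(0)=1$. Define $n_\gamma\in A$ on the edge $p$ by
$$n_\gamma(t)=\chi(t)\,\lambda_{(p,0)}(v_\gamma)+\chi(1-t)\,\lambda_{(p,1)}(v_\gamma).\tag{6}$$
Each value has at most one non-zero entry in each row and column, so $n_\gamma$ normalises $B$. The elements of $J$ supported in a single matrix entry also normalise $B$. Together these elements span $A$.

The positive element $\sum_{x\in\Gamma^{(0)}}n_x+t(1-t)1$ of $B$ is invertible in every irreducible representation of $A$, so it is strictly positive. Hence $B$ contains an approximate unit and is Cartan.

The characters of $B$ are the evaluations $f\mapsto f_{yy}(t)$ with $0<t<1$, and the units $x\in\Gamma^{(0)}$. A state $\varphi$ extending a character has $B$ in its multiplicative domain.

For a character of the first kind, choose $b\in B\cap J$ supported in the entry $(y,y)$, with $\varphi(b)=1$. Then $\varphi(f)=\varphi(bfb)$ and $bfb\in B$, so the extension is unique.

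The extensions of $x$ vanish on $J$, because $B\cap J$ contains an approximate unit of $J$. They therefore correspond to the states of $v_xFv_x$, which is the twisted group algebra of the isotropy group at $x$. There is just one exactly when this group is trivial.

(3) Relabelling and reversing edges does not change the pair, and changing $\omega$ by a coboundary only rescales the $v_\gamma$. It remains to compare $\lambda_e$ with another representation $\lambda'_e$ such that $\lambda'_e(v_\eta)\delta_z\in\mathbb T\delta_{\eta z}$ when $\eta z$ is defined, and $\lambda'_e(v_\eta)\delta_z=0$ otherwise.

The formula $\delta_{\gamma y}\mapsto\lambda'_e(v_\gamma)\delta_y$ for $y\in O_e$, extended by the identity off $Y_e$, defines a diagonal unitary that intertwines $\lambda_e$ with $\lambda'_e$. On each edge, join the two unitaries by a path of diagonal unitaries. Conjugation by these paths is the required isomorphism of pairs. ∎

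## 4. From a Cartan pair to a datum

Let $A$ be a complex in which every vertex meets an end. Let $B\subset A$ be a Cartan subalgebra with conditional expectation $\Phi$.

### 4.1. Frames

Let $Z$ be the centre of $J$. It is central in $A$, so $Z\subset B$. Also $J=\overline{\operatorname{span}}\,ZA$, so $\Phi(J)=B\cap J$.

The algebra $B\cap J$ is Cartan in $J$. It contains an approximate unit from $Z$. An element of $J$ that commutes with $ZB$ commutes with $B$, and so lies in $B$. Finally, the products $zn$, with $z\in Z$ and $n$ a normaliser of $B$, normalise $B\cap J$ and span a dense subspace of $J$.

By the Li–Renault theorem, each open edge has a continuous orthonormal frame $(\xi_y(t))_{y\in Y_p}$ such that $B\cap J$ consists of the diagonal elements of $J$. The frame need not converge at the ends. For $f\in A$ and $0<t<1$, write
$$f_{zy}(t)=\langle f_p(t)\xi_y(t),\xi_z(t)\rangle.$$

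Testing against elements $b\in B\cap J$ supported in one diagonal entry gives three facts.

- $B$ is the set of all diagonal elements of $A$, by maximal commutativity.
- $\Phi(f)_{yy}=f_{yy}$, since $b\Phi(f)b=\Phi(bfb)=bfb$.
- If $n$ normalises $B$, each matrix $(n_{zy}(t))$ has at most one non-zero entry in each row and column, since $nbn^*$ and $n^*bn$ are diagonal.

### 4.2. Anchor maps

The image $\bar B$ of $B$ in $F$ is abelian and contains $1_F$. Let $(v_x)_{x\in X}$ be its minimal projections, and choose positive lifts $b_x\in B$. For $b\in B$, write $\bar b=\sum_xb(x)v_x$.

Fix an end $e$ of an edge $p$, and let $y\in Y_p$. All limits below are taken as $t$ tends to the end under consideration. Since $b_x^2-b_x\in J$, the continuous function $(b_x)_{yy}(t)$ tends to $0$ or to $1$. Since $b_xb_{x'}\in J$ for $x\ne x'$, the limit is $1$ for at most one $x$. Let $Y_e$ be the set of $y$ for which such an $x$ exists, and put $\rho_e(y)=x$.

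For every $b\in B$ we have $b-\sum_x b(x)b_x\in J$. Therefore
$$b_{yy}(t)\longrightarrow\begin{cases}b(\rho_e(y))&\text{if }y\in Y_e,\\0&\text{otherwise.}\end{cases}\tag{7}$$

Let $\mathcal Y$ be the disjoint union of the sets $Y_e$ over all ends, and let $\rho:\mathcal Y\to X$ be the resulting map. It is onto: if $x$ were not in its image, then $b_x$ would vanish at all ends, and so $v_x=0$.

### 4.3. The groupoid

Call a normaliser $n$ *elementary from $x$ to $x'$* if $\bar n^*\bar n=v_x$ and $\bar n\bar n^*=v_{x'}$.

Every normaliser satisfies $n^*n,nn^*\in B$, because $B$ contains an approximate unit. By minimality of $v_x$ and $v_{x'}$, the normaliser $b_{x'}nb_x$ therefore either lies in $J$ or is a scalar multiple of an elementary one. Hence the images of the elementary normalisers span $F$.

Let $n$ be elementary from $x$ to $x'$, and apply (7) to $n^*n$ and $nn^*$. At each end, the columns of $n$ indexed by $\rho^{-1}(x)$ have norms tending to $1$, and the other columns tend to $0$. The same holds for the rows and $\rho^{-1}(x')$.

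Near the end, a column $y\in\rho^{-1}(x)$ thus has exactly one non-zero entry. By continuity, its row $\theta_n(y)$ does not depend on $t$. We obtain a bijection $\theta_n:\rho^{-1}(x)\to\rho^{-1}(x')$, which respects the decomposition of $\mathcal Y$ into the sets $Y_e$, such that
$$|n_{zy}(t)|\longrightarrow\begin{cases}1&\text{if }z=\theta_n(y),\\0&\text{otherwise.}\end{cases}\tag{8}$$

By (8), $\theta_n$ depends only on $\mathbb T\bar n$. Moreover, $\theta_{b_x}$ is the identity, $\theta_{n^*}=\theta_n^{-1}$, and $\theta_{nn'}=\theta_n\theta_{n'}$ for composable elementary normalisers.

**Lemma 3.** *If $n,n'$ are elementary and $\theta_n(y)=\theta_{n'}(y)$ for one $y\in\mathcal Y$, then $\bar n'\in\mathbb T\bar n$.*

*Proof.* The two normalisers have the same source $x=\rho(y)$ and the same target. So $c=n^*n'$ is elementary from $x$ to $x$, and $\theta_c(y)=y$. Put $\lambda=\Phi(c)(x)$.

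Applying (7) to $\Phi(c)$ shows that $c_{zz}(t)\to\lambda$ for every $z\in\rho^{-1}(x)$, at every end. Taking $z=y$ in (8) gives $|\lambda|=1$. It follows from (8) that $\theta_c$ is the identity, and that all entries of $c-\lambda b_x$ tend to $0$ at all ends. Hence $\bar c=\lambda v_x$, and $\bar n'=\bar n\bar c=\lambda\bar n$. ∎

The bijections $\theta_n$ therefore form a finite groupoid $\Gamma$ with unit space $X$, and $\Gamma$ acts freely on each $Y_e$.

For each $\gamma\in\Gamma$, choose an elementary normaliser $n_\gamma$ inducing it, with $n_x=b_x$ for units. Put $v_\gamma=\bar n_\gamma$. By Lemma 3 the $v_\gamma$ span $F$. They are linearly independent: by (8) and freeness, the entry $(\gamma y,y)$ of $n_\eta$ tends to $0$ for $\eta\ne\gamma$, while its modulus tends to $1$ for $\eta=\gamma$.

Lemma 3 also gives $v_\eta v_\gamma=\omega(\eta,\gamma)v_{\eta\gamma}$ with $\omega(\eta,\gamma)\in\mathbb T$. By associativity $\omega$ is a normalised 2-cocycle, and other choices of the $n_\gamma$ change it by a coboundary. Thus $F=C^*(\Gamma,\omega)$, and we have constructed a Cartan datum $\mathcal D(A,B)$.

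### 4.4. Reconstruction

**Proposition 4.** *The datum $\mathcal D=\mathcal D(A,B)$ has the shape of $A$, and $(A,B)\cong(A(\mathcal D),B(\mathcal D))$.*

*Proof.* Choose orbit representatives $O_e\subset Y_e$. Let $y\in O_e$, and let $\gamma$ be an arrow with source $\rho_e(y)$. Near the end $e$, the vector $n_\gamma(t)\xi_y(t)$ is a multiple of $\xi_{\gamma y}(t)$, and the modulus of the coefficient tends to $1$.

Multiply $\xi_{\gamma y}$ near $e$ by a continuous phase that makes this coefficient positive. These changes are consistent: the points $\gamma y$ are distinct, and $\xi_y$ itself is unchanged because $b_x\ge0$. On each edge, extend the phases chosen near the two ends continuously over the middle.

In the new frame, $\|n_\gamma\xi_y-\xi_{\gamma y}\|\to0$ at $e$. For composable arrows we have $n_\eta n_\gamma-\omega(\eta,\gamma)n_{\eta\gamma}\in J$, so
$$n_\eta\xi_{\gamma y}=n_\eta n_\gamma\xi_y+o(1)=\omega(\eta,\gamma)\,\xi_{\eta\gamma y}+o(1).$$
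All other columns of $n_\eta$ tend to $0$. Hence the matrix of $n_\eta$ in the new frame converges at $e$ to the matrix $\lambda_e(v_\eta)$ of (5).

Consider the injective \*-homomorphism $f\mapsto(f_{zy})_{z,y}$. It maps $J$ onto the corresponding ideal of $A(\mathcal D)$, and it maps $n_\eta$ to a lift of $v_\eta$. Since $A=J+\operatorname{span}\{n_\eta\}$, it is an isomorphism onto $A(\mathcal D)$. By §4.1 it carries $B$ onto $B(\mathcal D)$.

Finally, $\operatorname{Tr}\beta_e(\bar f)=\lim\operatorname{Tr}f_p(t)=\operatorname{Tr}\lambda_e(\bar f)$ for all $f\in A$. So $\beta_e$ and $\lambda_e$ have the same multiplicities, and the shapes agree by Lemma 2(1). ∎

## 5. Proof of Theorem A

**The datum is an invariant.** Let $\alpha:(A,B)\to(A',B')$ be an isomorphism of Cartan pairs, with $A$ and $A'$ reduced. By Lemma 1, $\alpha(J)=J'$, so $\alpha$ induces a homeomorphism $P\times(0,1)\to P'\times(0,1)$.

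Relabelling, reparametrising and reversing the edges of $A'$ changes its datum only by an isomorphism. We may therefore assume that this homeomorphism is the identity. Since irreducible representations of $J$ extend uniquely to $A$, there are then automorphisms $\alpha_{p,t}$ of the fibres such that
$$\alpha(f)_p(t)=\alpha_{p,t}(f_p(t))\qquad(f\in A,\ 0<t<1).$$

These automorphisms match the rank-one projections of the two frames. By continuity, they do so through bijections $Y_p\to Y'_p$ that do not depend on $t$. Under these bijections $\alpha$ preserves the moduli $|f_{zy}(t)|$.

The anchor maps and the bijections $\theta_n$ are defined by these moduli, and $\omega$ is defined by multiplication in $A/J$. Hence $\mathcal D(A,B)\cong\mathcal D(A',B')$.

**Parts (1) and (2).** We now have a map from conjugacy classes of Cartan subalgebras of $A$ to isomorphism classes of data of the shape of $A$. It is injective by Proposition 4 and Lemma 2(3).

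If $\mathcal D$ has the shape of $A$, then $A(\mathcal D)$ is reduced and isomorphic to $A$. The normalisers (6) are elementary and induce the given actions and cocycle. There are no further arrows, since by §4.3 the number of arrows is $\dim F=|\Gamma|$. So the datum of $(A(\mathcal D),B(\mathcal D))$ is $\mathcal D$, and the map is surjective.

Part (2) is Lemma 2(2).

**Part (3).** If an isotropy group $H$ is non-trivial, then $\mathbb C_\omega H$ has a summand $M_d$ with $d>1$, or it has two one-dimensional summands. By (1), some weight is not primitive or two weights coincide.

Conversely, if $w_i=dw$ with $d>1$, realise $w_i$ by a component with $(k;(\ell_e))=w$ and the clock-and-shift type on $\mathbb Z_d^2$. If instead $w_i=w_j$ with $i\ne j$, realise both by one component with $(k;(\ell_e))=w_i$, isotropy group $\mathbb Z_2$ and trivial cocycle. Realise every remaining weight by a component with trivial isotropy.

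The free $\Gamma$-set required at an end $e$ of $p$ has $\sum_i\mu_{e,i}k_i\le N_p$ points, so it embeds in a set $Y_p$ of size $N_p$. This gives a datum of the shape of $A$ with non-trivial isotropy.

**Finiteness.** The shape fixes $|\Gamma|=\dim F$ and each $|Y_p|$, and $H^2(\Gamma,\mathbb T)$ is finite. So there are finitely many data of a given shape. Section 2 gives the non-reduced case. ∎

**Example: the cocycle cannot be omitted.** Take one edge with $Y=H=\mathbb Z_2\times\mathbb Z_2\times\mathbb Z_4$. Let $H$ act by translation at one end, and let the pair groupoid of $Y$ act at the other.

The cocycles $(-1)^{g_1h_2}$ and $(-1)^{g_2h_3}$ on $H$ both have twisted group algebra $M_2^{\oplus4}$. Their commutator forms have radicals $\mathbb Z_4$ and $\mathbb Z_2^2$ respectively, so no automorphism of $H$ relates the two classes. We obtain two non-conjugate Cartan subalgebras of one complex whose data differ only in $[\omega]$.

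## 6. Proof of Theorem B

The algebra $I(a,b;a',b')$ is a reduced complex with one edge and weights $(a;b,0)$ and $(a';0,b')$. These weights are not proportional. By (1), a datum of this shape has two components, one acting at each end, and each has a simple twisted group algebra.

The component at $0$ thus determines a type $T$ of some degree $d$, with $(a,b)=(dk,d\ell)$. It acts on $k|H|\ell=N$ points, that is, on all of $Y$. The same holds at $1$ with a type $T'$.

A connected groupoid is isomorphic to $[k]\times H\times[k]$, and restriction to an isotropy group is an isomorphism on $H^2$. So the action at $0$ is isomorphic to the standard action
$$(x',g,x)\cdot(x,h,j)=(x',gh,j)$$
on $Y_T$, with the cocycle pulled back from $H$.

**Automorphisms of the standard action.** Every automorphism of the groupoid has a unique expression
$$(x',g,x)\longmapsto(\pi x',\ g_{x'}\phi(g)g_x^{-1},\ \pi x),\qquad \pi\in S_k,\quad \phi\in\mathrm{Aut}(H),\quad g_1=1.$$
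It preserves the cohomology class exactly when $\phi$ does. A compatible bijection of $Y_T$ is determined by the images $(\pi1,g'_j,\tau j)$ of the points $(1,1,j)$, where $g'_j\in H$ and $\tau\in S_\ell$ are arbitrary. This bijection is (2), and it determines all the parameters.

Dropping the normalisation $g_1=1$ gives no new permutations, because inner automorphisms fix $[\omega]$. So the automorphism group of the standard action is $K_T$, and (3) holds.

**The parametrisation.** A datum with types $T,T'$ is given by bijections $\iota:Y\to Y_T$ and $\iota':Y\to Y_{T'}$, which are unique up to $K_T$ and $K_{T'}$. Hence the double coset of $\iota\circ(\iota')^{-1}$ classifies such data up to isomorphisms that do not reverse the edge, and every double coset occurs.

An isomorphism can reverse the edge only if $(a,b)=(a',b')$. Reversal exchanges $\iota$ and $\iota'$. The parametrisation now follows from Theorem A.

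**The count.** Burnside's lemma gives $|K\backslash S_N/K'|=D(K,K')$.

To count the double cosets in $K\backslash S_N/K$ fixed by inversion, count the triples $(u,v,\sigma)\in K\times K\times S_N$ with $u\sigma^{-1}v=\sigma$. Each fixed double coset contributes $|K|^2$ triples, and the others contribute none. With $\sigma_1=u^{-1}\sigma$ the equation reads $v=u\sigma_1^2$, so there are $|K|^2R(K)$ triples. Thus $R(K)$ double cosets are fixed, and (4) follows. ∎

**The algebra $I_{2,2}$.** There are two types: the trivial one, and $\mathbb Z_2^2$ with its non-trivial class. By (3) their groups are the normal Klein subgroup $V\le S_4$ and $S_4$ itself. Since $S_4/V\cong S_3$, we have $D(V,V)=6$ and $R(V)=4$. All other terms in (4) equal $1$, so $\mathrm{Cart}=(9+5)/2=7$. Of these classes, $(6+4)/2=5$ are diagonals, in agreement with [C].

**The algebra $I_{2,3}$.** Only the trivial type occurs, and both groups are conjugate to $S_2\times S_3\le S_6$.

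| cycle type | $1^6$ | $1^22^2$ | $2^3$ | $3^2$ | $6$ |
|---|---|---|---|---|---|
| elements of $S_2\times S_3$ | 1 | 3 | 4 | 2 | 2 |
| centraliser order in $S_6$ | 720 | 16 | 48 | 18 | 6 |

Hence $\mathrm{Cart}=(720+144+768+72+24)/144=12$.

**One-sided algebras.** If $a'=1$ or $b'=1$, then $T'$ is trivial and $K_{T'}=S_N$. The Cartan subalgebras are then classified exactly by $\mathcal T(a,b)$. So groups of central type are an unavoidable part of the classification.

The next corollary corrects [BR, Theorem D]. The case of $I_{2,2}$ is due to Cui [C].

**Corollary 5.** *The diagonals of $I_{m,n,o}$ are determined up to conjugacy by their spectra if and only if $\min(m,n)=1$.*

*Proof.* If $\min(m,n)=1$, there is only one class of diagonals, by the preceding paragraph.

Let $m,n\ge2$. A datum with trivial types is given by bijections $(\rho_0,\zeta_0):Y\to[mo]\times[n]$ and $(\rho_1,\zeta_1):Y\to[no]\times[m]$, where the fibres of $\zeta_e$ are the orbits at the end $e$. On $Y=[m]\times[n]\times[o]$ take
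$$\rho_0(i,j,l)=(i,l),\quad\zeta_0(i,j,l)=j,\qquad\rho_1(i,j,l)=(j,l),\quad\zeta_1(i,j,l)=i.$$
In this datum, every fibre of either anchor map lies in a single orbit of the action at the other end. This property is invariant under all isomorphisms of data.

Form a second datum by exchanging the values of $\zeta_0$ at $(1,1,1)$ and $(1,2,1)$. The property now fails, since $(1,1,1)$ and $(2,1,1)$ have the same value of $\rho_1$ and different values of $\zeta_0$. So the two diagonals are not conjugate. They are isomorphic as C\*-algebras, because $B(\mathcal D)$ depends only on the anchor maps. ∎

## 7. Proof of Theorem C

For a permutation $\sigma$, let $r(\sigma)$ be the number of points minus the number of cycles, counting fixed points as cycles. Say that $\sigma\in S_N\setminus\{1\}$ has *parameters* $(s,r)$ if it moves $s$ points and $r(\sigma)=r$. It then has $s-r$ non-trivial cycles, and $s/2\le r<s$. Put
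$$W=(N/s)^s\,s^r\ \ge\ N^{s/2}.$$

A permutation commuting with $\sigma$ is determined by its action on the fixed points of $\sigma$ and on one point of each non-trivial cycle. So the centraliser has order at most $(N-s)!\,s^{s-r}$, and the conjugacy class $\mathcal C$ of $\sigma$ satisfies
$$|\mathcal C|\ge\binom Ns s!\,s^{r-s}\ge3^{-s}W.\tag{9}$$

A finite group $H$ is generated by at most $\log_2|H|$ elements, so $|\mathrm{Aut}(H)|\le|H|^{\log_2|H|}\le2^{2|H|}$. Therefore
$$|H|^{k+\ell}\,|\mathrm{Aut}(H)|\le2^{4|H|\max(k,\ell)}.\tag{10}$$

**Lemma 6.** *There is an absolute constant $L$ such that, for every $T\in\mathcal T(a,b)$ of degree $d$, the number of elements of $K_T$ with parameters $(s,r)$ is at most*
$$L^s\,W^{\frac1{da}+\frac1{db}}.$$

*Proof.* The map $(x,h,j)\mapsto(j,h^{-1},x)$ exchanges the roles of $a$ and $b$ in (2), so we may assume $k\ge\ell$. Call the sets $\{x\}\times H\times[\ell]$ *rows*. Each has $q=db$ points.

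Let $\sigma$ as in (2) have parameters $(s,r)$. Then $\pi$ moves at most $t=\lfloor s/q\rfloor$ points. Also $r(\pi)\le r/q$, since at most $q$ cycles of $\sigma$ lie over each cycle of $\pi$.

The number of permutations $\pi$ of $t$ points with $r(\pi)=i$ is the coefficient of $z^i$ in $\prod_{0\le j<t}(1+jz)$, which is at most $\binom ti s^i$. So the number of pairs consisting of a $t$-element subset of $[k]$ and a permutation $\pi$ of it with $r(\pi)\le r/q$ is at most
$$\binom kt2^ts^{r/q}\le(3N/s)^{s/q}\,2^s s^{r/q}\le6^s\,W^{1/(db)}.\tag{11}$$
Here we used $\binom kt\le(3k/t)^t$ and the monotonicity of $u\mapsto(3k/u)^u$ on $[0,k]$.

This bounds the number of possible $\pi$. In the same way, there are at most $6^sW^{1/(da)}$ possibilities for $\tau$.

*Case 1: $\sigma$ fixes some row pointwise.* Then $\sigma$ has the form $(x,h,j)\mapsto(\pi x,\tilde g_xh,j)$. Every row is either fixed pointwise or contains no fixed point, so exactly $s/q$ rows are moved. The set of these rows, together with $\pi$, is counted by (11). There are at most $|H|^{s/q}\le2^s$ choices for the $\tilde g_x$ on these rows. So this case contributes at most $12^sW^{1/(db)}$ elements.

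*Case 2: $\sigma$ fixes no row pointwise.* Each row then contains a set $\{x\}\times H\times\{j\}$ that is not fixed pointwise. If $\sigma$ preserves this set, its fixed points there are the solutions of $g_x\phi(h)g'_j=h$. These form either the empty set or a coset of a proper subgroup of $H$. If $\sigma$ does not preserve the set, it has no fixed points there.

In either case at least $|H|/2$ points of the row are moved, so $s\ge k|H|/2$. By (10), each pair $(\pi,\tau)$ comes from at most $2^{4k|H|}\le2^{8s}$ elements of $K_T$. So this case contributes at most $36^s2^{8s}W^{\frac1{da}+\frac1{db}}$ elements.

Adding the two bounds proves the lemma. ∎

From now on $a,b,a',b'\ge2$. Call the pair $(T,T')$ *exceptional* if both types are trivial and $\min(a,b)=\min(a',b')=2$.

**Proposition 7.** *Uniformly in all parameters and types,*
$$D(K_T,K_{T'})=\frac{N!}{|K_T||K_{T'}|}\cdot\begin{cases}\kappa+o(1)&\text{if }(T,T')\text{ is exceptional},\\1+O(N^{-1/7})&\text{otherwise.}\end{cases}$$

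*Proof.* Suppose first that the pair is not exceptional, and let $d,d'$ be the degrees. One of the numbers $d\min(a,b)$ and $d'\min(a',b')$ is at least $3$, and the other is at least $2$. Both $\max(a,b)$ and $\max(a',b')$ are at least $\sqrt N$. Hence, for large $N$,
$$\frac1{da}+\frac1{db}+\frac1{d'a'}+\frac1{d'b'}\le\frac56+\frac2{\sqrt N}\le\frac67.$$
By Lemma 6 and (9),
$$\sum_{\mathcal C\ne\{1\}}\frac{|K_T\cap\mathcal C|\,|K_{T'}\cap\mathcal C|}{|\mathcal C|}\le\sum_{s,r}(3L^2)^sW^{-1/7}\le\sum_{s\ge2}s\,\big(3L^2N^{-1/14}\big)^s=O(N^{-1/7}).$$
The identity class contributes $1$, which proves this case.

In the exceptional case, $N=2\nu$ and both groups are conjugate to $K=S_\nu\times S_2$. Attach the monomial $\prod_i x_i^{m_i}$ to a permutation with $m_i$ cycles of length $i$. Declare distinct monomials orthogonal, with squared norm equal to the centraliser order $\prod_i i^{m_i}m_i!$.

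Let $U_\nu$ and $V_\nu$ be the averages of these monomials over $S_\nu\times\{1\}$ and over its other coset in $K$. The formula for $D$ becomes
$$D(K,K)=\tfrac14\|U_\nu+V_\nu\|^2.$$

An $i$-cycle in $S_\nu$ produces two $i$-cycles on $[\nu]\times[2]$, except that in the second coset an odd $i$ produces one $2i$-cycle. The exponential formula gives
$$\sum_\nu U_\nu=\prod_{i\ge1}\exp\Big(\frac{x_i^2}{i}\Big),\qquad\sum_\nu V_\nu=\prod_{j\text{ even}}\exp\Big(\frac{x_j^2+2\alpha_jx_j}{j}\Big),$$
where $\alpha_j=1$ if $j\equiv2\pmod 4$, and $\alpha_j=0$ otherwise.

The first identity yields
$$\sum_\nu\|U_\nu\|^2z^\nu=\prod_{i\ge1}\sum_{m\ge0}\binom{2m}{m}z^{im}=\prod_{i\ge1}(1-4z^i)^{-1/2}.$$
The product over $i\ge2$ is analytic for $|z|<\frac12$ and equals $\kappa$ at $z=\frac14$. Convolving with the coefficients of $(1-4z)^{-1/2}$ gives $\|U_\nu\|^2\sim\kappa\binom{2\nu}\nu$.

For the second identity, write $\exp(u^2+2u)=\sum_mc_mu^m$ and put $\Psi(z)=\sum_m m!\,c_m^2z^m$. Substituting $x_j=\sqrt j\,u$ in the $j$-th factor shows that $\sum_\nu\|V_\nu\|^2z^\nu$ is dominated coefficientwise by $\prod_{i\ge1}\Psi(z^i)$.

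Taking $u=\sqrt{m/2}$ in the bound $c_m\le u^{-m}\exp(u^2+2u)$ gives $m!\,c_m^2\le2^m\exp(O(\sqrt m))$. So $\Psi$ converges for $|z|<\frac12$. Since $\Psi(0)=1$, the product converges at $z=\frac13$, and $\|V_\nu\|^2=O(3^\nu)$.

Therefore $D(K,K)\sim\frac\kappa4\binom{2\nu}\nu=\kappa N!/|K|^2$. ∎

**The terms $R(K_T)$ are negligible.** Let $K=K_T$. For an irreducible character $\psi$ of $S_N$, put $m_\psi=|K|^{-1}\sum_{g\in K}\psi(g)$.

All representations of $S_N$ are real, so by the Frobenius–Schur formula an element $g$ has $\sum_\psi\psi(g)$ square roots. Hence $R(K)=\sum_\psi m_\psi$, while $D(K,K)=\sum_\psi m_\psi^2$. The number of irreducible characters is the partition number $p(N)=\exp(O(\sqrt N))$. By Cauchy–Schwarz,
$$\frac{R(K)}{D(K,K)}\le\Big(\frac{p(N)}{D(K,K)}\Big)^{1/2}\le\Big(\frac{p(N)\,|K|^2}{N!}\Big)^{1/2}.$$

If $d\min(a,b)\ge3$, then $k+\ell\le N/3+\sqrt N$, and (3) and (10) give $|K|\le2^{4N}N^{N/3+\sqrt N}$. Otherwise $K=S_{N/2}\times S_2$, and $N!/|K|^2=\frac14\binom N{N/2}$. In both cases the ratio tends to $0$ uniformly.

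**Part (1)** now follows from Theorem B and Proposition 7, applied to the trivial types.

**Part (2).** If both greatest common divisors are $1$, only trivial types occur.

Otherwise we may assume that some $d\ge2$ divides $a$ and $b$. Let $T$ be the clock-and-shift type on $\mathbb Z_d^2$. Since $|\mathrm{Aut}(\mathbb Z_d^2)|\le d^4$, formula (3) gives
$$\frac{|K_T|}{a!\,b!}\le\frac{k!\,d^{2k+1}}{a!}\cdot\frac{\ell!\,d^{2\ell+1}}{b!}\le\frac{8^a}{\lceil a/2\rceil!}\cdot\frac{8^b}{\lceil b/2\rceil!}.$$
This tends to $0$ as $N=ab\to\infty$. So the pair of trivial types contributes a vanishing proportion of $\sum_{T,T'}(|K_T||K_{T'}|)^{-1}$. Every other pair is non-exceptional. Both assertions now follow from (4), Proposition 7 and the estimate for $R(K_T)$. ∎

## References

Theorem and section numbers in [BR] and [L] refer to the arXiv versions.

[BR] S. Barlak and S. Raum, *Cartan subalgebras in dimension drop algebras*, J. Inst. Math. Jussieu 20 (2021); arXiv:1712.01957.

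[C] X. Cui, *Cartan subalgebras of dimension drop interval algebras and their inductive limits*, arXiv:2610.29539 (2026).

[KR] A. Klappenecker and M. Rötteler, *Beyond stabilizer codes I: nice error bases*, arXiv:quant-ph/0010082.

[KS] G. Kopsacheilis and P. Sibbel, *Cartan subalgebras of the Toeplitz algebra*, arXiv:2612.03999 (2026).

[K] A. Kumjian, *On C\*-diagonals*, Canad. J. Math. 38 (1986), 969–1008.

[L] X. Li, *Constructing Menger manifold C\*-diagonals in classifiable C\*-algebras*, arXiv:2005.08228.

[LR] X. Li and J. Renault, *Cartan subalgebras in C\*-algebras. Existence and uniqueness*, Trans. Amer. Math. Soc. 372 (2019), 1985–2010.

[R] J. Renault, *Cartan subalgebras in C\*-algebras*, Irish Math. Soc. Bull. 61 (2008), 29–63.
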